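# Sharp Determinedness Bounds for Mixture Models with Grouped Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture model observed through groups of $n$ samples is called *determined* if no other mixture, with any number of components, produces the same distribution on groups. Vandermeulen and Saitenmacher bounded the group size needed when every $k$ of the $m$ components are linearly independent, but their upper and lower bounds do not meet. We show that all such mixtures are determined if and only if $m\le(k-1)\lfloor n/2\rfloor$. We also find the exact threshold for components drawn at random from a $d$-dimensional space. With $\ell=\lfloor n/2\rfloor$, determinedness holds almost surely if and only if $m\le\binom{d+\ell-1}{\ell}-d$, with one more component allowed when $n\ge(d-1)(\ell-1)$. For even $n$ we also settle the critical case of almost sure identifiability.

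## 1 Introduction

A finite mixture model generates data by selecting a hidden probability measure from a list $\mu_1,\dots,\mu_m$ and sampling from it. One sample per selection cannot reveal the list unless the measures are restricted in some way. Vandermeulen and Scott (2019) showed that no restriction is needed if each selection produces a sufficiently large group of samples.

Vandermeulen and Saitenmacher (2022), cited below as [VS], studied how linear independence reduces the required group size $n$. Suppose that every $k$ components are linearly independent. They proved that competing mixtures with at most $m$ components are excluded when $2m-1\le(k-1)n$, and that this is optimal. To exclude competitors of every size they required $n$ to be even and $2m-2\le(k-1)(n-1)$, while their counterexamples need $2m>(k-1)n$.

In this paper we close that gap for all $m$, $k$ and $n$. The least sufficient group size is $2\lceil m/(k-1)\rceil$. For even $n$ their sufficient condition can be weakened, and for odd $n$ there are counterexamples with fewer components than theirs.

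A main motivation for the independence hypothesis is that random components satisfy it. We therefore also ask for the exact number of random components that can be determined. For fixed $n$ and growing dimension $d$ the answer has order $d^{\lfloor n/2\rfloor}$, whereas Kruskal-type bounds are linear in $d$. The main step is the construction of an open set of undetermined mixtures immediately above the threshold.

## 2 Background

### 2.1 Problem Setting

We use the framework of Vandermeulen and Scott (2019). Fix a measurable space $(\Omega,\mathcal F)$. A *mixture of measures* is $\mathcal P=\sum_{i=1}^m a_i\delta_{\mu_i}$, where the *components* $\mu_i$ are distinct probability measures on $\Omega$ and the weights $a_i$ are positive and sum to one. A group of $n$ samples has law
$$V_n(\mathcal P)=\sum_{i=1}^m a_i\mu_i^{\times n}.$$

**Definition 2.1.** $\mathcal P$ is *$n$-identifiable* if $V_n(\mathcal Q)=V_n(\mathcal P)$ forces $\mathcal Q=\mathcal P$ among mixtures $\mathcal Q$ with at most $m$ components. It is *$n$-determined* if this holds among all mixtures of measures.

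**Definition 2.2.** For $2\le k\le m$, the components are *$k$-independent* if any $k$ of them are linearly independent.

Both properties in Definition 2.1 persist when $n$ increases. For $S\subseteq[m]=\{1,\dots,m\}$ we write $r(S)=\dim\operatorname{span}\{\mu_i:i\in S\}$. Throughout,
$$\ell=\lfloor n/2\rfloor .$$

### 2.2 Previous Results

Table 1 lists the bounds of [VS] for $k$-independent components.

| Property | Always holds if | Can fail if |
|---|---|---|
| $n$-identifiable | $2m-1\le(k-1)n$ | $2m-1>(k-1)n$ |
| $n$-determined | $n$ even and $2m-2\le(k-1)(n-1)$ | $2m>(k-1)n$ |

*Table 1: Theorems 4.1–4.4 of [VS], in the numbering of the arXiv version.*

The theorem of Lovitz and Petrov (2023) refines the first row: $\mathcal P$ is $n$-identifiable if $2|S|-1\le n(r(S)-1)$ whenever $|S|\ge2$.

## 3 Related Work

Identifiability from repeated observations goes back to the binomial mixtures of Teicher (1963). Allman et al. (2009) treated latent structure models using Kruskal's theorem. Wang and Yuan (2026) strengthen the Lovitz–Petrov criterion for nonnegative tensors by using the supports of the factors. These results concern competitors of bounded size.

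Determinedness is a uniqueness question for a truncated moment problem. Squaring polynomials that vanish on the atoms is a standard way to prove uniqueness; see García et al. (2018). It is classical that $\ell(k-1)$ points in linearly general position in $\mathbb P^{k-1}$ are cut out by forms of degree $\ell$ (Harris, 1992, Lecture 1). Tensor versions are due to Ha and Kye (2015) and Lovitz and Petrov (2023). Our worst-case sufficient conditions are short arguments in this tradition. Nagel and Trok (2020) use matroid partitions for a related interpolation problem.

For generic points, the generalized trisecant lemma gives the corresponding statement up to $\binom{d+\ell-1}{\ell}-d$ points. It is used in this way by Blekherman et al. (2013) and by Kileel and Pereira (2019), so this part of Theorem 4.4 is essentially known. Kang and Yang (2026) obtain a stronger conclusion, about the pseudo-moment cone, for about half as many atoms. These are sufficient conditions. To our knowledge the exact threshold has not been determined before.

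Our counterexamples use linear relations on complete intersections. Such relations underlie Hilbert's construction of nonnegative polynomials (Reznick, 2007; Blekherman, 2012), and di Dio and Kummer (2021) use grids to bound Carathéodory numbers. The sign pattern in Lemma 5.4 adapts the optimal approximation of parity on the cube by Aspnes et al. (1994).

Generic identifiability of complex symmetric tensors was settled by Chiantini et al. (2017) below the critical rank and by Galuppi and Mella (2019) at it. A second complex decomposition need not be a mixture, so the latter result does not decide the critical case in our setting.

## 4 Main Results

We begin with a determinedness counterpart of the Lovitz–Petrov criterion.

**Theorem 4.1.** *Let $n\ge2$. If $|S|\le\ell\,(r(S)-1)$ for every $S\subseteq[m]$ with $|S|\ge2$, then $\mathcal P$ is $n$-determined.*

**Theorem 4.2.** *Suppose the components of $\mathcal P$ are $k$-independent and span a space of dimension $r$. Then $\mathcal P$ is $n$-determined if*
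$$m\le(k-1)(\ell-1)+r-1. \tag{1}$$

This bound is sharp for every choice of the parameters.

**Theorem 4.3.** *Let $2\le k\le r\le m$ and $n\ge1$, and suppose (1) fails. Then there are $m$ probability measures on $\Omega=[r]$, $k$-independent and spanning a space of dimension $r$, such that no mixture with these components is $n$-determined.*

Since $r\ge k$ and equality is allowed, **every mixture of $m$ $k$-independent components is $n$-determined if and only if $m\le(k-1)\lfloor n/2\rfloor$.**

We now turn to random components. Let $E$ be a $d$-dimensional space spanned by probability measures on $\Omega$, and let $\Delta$ be the set of probability measures in $E$. This is a convex set of dimension $d-1$, and it is the probability simplex when $\Omega=[d]$. Put
$$m^*(d,n)=\binom{d+\ell-1}{\ell}-d+\begin{cases}1&\text{if } n\ge(d-1)(\ell-1),\\0&\text{otherwise.}\end{cases}$$

**Theorem 4.4.** *Let $d,n\ge2$. Draw $\mu_1,\dots,\mu_m$ independently from any distribution on $\Delta$ that has a density with respect to $(d-1)$-dimensional Lebesgue measure.*

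*(a) If $m\le m^*(d,n)$, then almost surely every mixture with these components is $n$-determined.*

*(b) If $m>m^*(d,n)$, then with positive probability no mixture with these components is $n$-determined.*

For identifiability the threshold is much larger.

**Theorem 4.5.** *Let $\Omega=[d]$ with $d\ge2$, let $n\ge4$ be even, and suppose $(n,d,m)\notin\{(4,4,8),(6,3,9)\}$. Then Lebesgue-almost every choice of $m$ weights and components gives an $n$-identifiable mixture if and only if $md<\binom{d+n-1}{n}$.*

Here sufficiency is due to Chiantini et al. (2017), and failure above the bound is a dimension count. Our contribution is the failure at $md=\binom{d+n-1}{n}$. We do not settle that value for odd $n$. Theorems 4.1–4.4 have no parity restriction.

### 4.1 Comparison to Previous Results

For even $n$, Theorem 4.2 with $r=k$ allows $\lceil(k-1)/2\rceil-1$ more components than Table 1, a strict gain for every $k\ge4$. Each further dimension of the span allows one more component. For instance, [VS] obtain $m\le10$ when $n=4$ and $k=7$, and the exact bound is $m\le12$.

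For odd $n$, Table 1 might suggest that $2m\le(k-1)n$ suffices. Theorem 4.3 refutes this, already at $k=3$ and $m=n=5$. In the worst case, $2\ell+1$ samples determine no more components than $2\ell$ samples. The same holds for random components, with exactly two exceptions. The values $m^*(d,2\ell)$ and $m^*(d,2\ell+1)$ differ only when $(d-3)(\ell-1)=3$, that is, for $(d,\ell)=(4,4)$ and $(6,2)$.

### 4.2 Applications

In a topic model with one topic per document, $d$ is the vocabulary size and $n$ is the document length. Determinedness means that the distribution of documents reveals the topics even when no bound on their number is known.

For $d\ge6$, Theorem 4.4 shows that four-word documents almost surely determine $m$ random topics exactly when $m\le\binom d2$. With $d=100$, the bound of [VS] covers 149 topics. Theorem 4.2 covers 198 topics in any $100$-independent configuration, and Theorem 4.4 covers 4950 random topics. Almost sure identifiability holds up to 44212 topics, so a known bound on the number of topics makes a large difference.

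## 5 Proofs

For a finitely supported signed measure $u$ and a function $f$, write $u(f)=\sum_x u(\{x\})f(x)$. The first lemma translates the problem into one about polynomials. It is proved in Appendix A.

**Lemma 5.1.** *Let $E'$ be a finite-dimensional space of finite signed measures containing the components of $\mathcal P$ and $\mathcal Q$. Then $V_n(\mathcal P)=V_n(\mathcal Q)$ if and only if $\mathcal P(f)=\mathcal Q(f)$ for all polynomials $f$ on $E'$ of degree at most $n$. If this holds and $n\ge2$, the components of $\mathcal Q$ lie in the span of those of $\mathcal P$.*

**Lemma 5.2.** *Let $n\ge2$. Suppose that for each probability measure $\nu\in\operatorname{span}\{\mu_i\}$ there is a polynomial $f$ of degree at most $\ell$ with $f(\nu)=1$ and $f(\mu_i)=0$ for all $\mu_i\ne\nu$. Then $\mathcal P$ is $n$-determined.*

**Proof.** Let $V_n(\mathcal Q)=V_n(\mathcal P)$ and let $\nu$ be a component of $\mathcal Q$. By Lemma 5.1,
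$$\mathcal Q(\{\nu\})\le\mathcal Q(f^2)=\mathcal P(f^2)=\mathcal P(\{\nu\}).$$
So $\mathcal Q\le\mathcal P$, and both have mass one. ∎

An *$n$-relation* is a nonzero finitely supported signed measure $u$ on $\mathbb R^D$ with $u(f)=0$ for all polynomials $f$ of degree at most $n$. Its *negative set* is the set of points of negative mass.

**Lemma 5.3.** *Let $u$ be an $n$-relation, and let $\iota$ be an injective affine map sending the support of $u$ to probability measures. If the components of $\mathcal P$ include the image of the negative set of $u$, then $\mathcal P$ is not $n$-determined.*

**Proof.** For small $t>0$, the measure $\mathcal Q=\mathcal P+t\,\iota_*u$ is a mixture different from $\mathcal P$. Lemma 5.1 gives $V_n(\mathcal Q)=V_n(\mathcal P)$. ∎

We use three classical results.

**Rado–Horn theorem** (Horn, 1955; Rado, 1962). *A finite family of vectors $(y_i)$ can be partitioned into $\ell$ linearly independent, possibly empty, subfamilies if $|S|\le\ell\dim\operatorname{span}\{y_i:i\in S\}$ for every index set $S$.*

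**Generalized trisecant lemma** (Chiantini and Ciliberto, 2002, Proposition 2.6). *Let $W$ be an irreducible complex projective variety contained in no hyperplane. The span of $m\le\operatorname{codim}W$ general points of $W$ meets $W$ only in those points.*

**Euler–Jacobi formula** (Griffiths and Harris, 1978, Chapter 5). *Let $F_1,\dots,F_D$ be polynomials on $\mathbb C^D$ of degrees $e_1,\dots,e_D$ whose top-degree parts vanish simultaneously only at the origin. Suppose their Jacobian determinant $J$ is nonzero at each common zero. Then there are exactly $\prod e_i$ common zeros $z$, and*
$$\sum_z \frac{f(z)}{J(z)}=0\qquad\text{whenever }\deg f<\sum_i(e_i-1).$$

The next lemma is the main construction. It produces relations whose small negative sets can be moved freely. Write $\sigma(x)=x_1+\dots+x_D$.

**Lemma 5.4.** *Let $D\ge1$ and $n\ge2$. Let $e_1=\dots=e_{D-1}=\ell$ and $e_D\ge\ell$, and suppose that $T=\sum_i(e_i-1)>n$. Put*
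$$G=\prod_{i=1}^D\{0,\dots,e_i-1\},\qquad A=\{\alpha\in G:\sigma(\alpha)\le\ell\}.$$
*There are a nonempty open set $U\subset(\mathbb R^D)^{|A|}$ and a bounded set $B\subset\mathbb R^D$ such that the points of each tuple in $U$ form the negative set of an $n$-relation supported in $B$.*

**Proof.**

**Step 1: a relation on the grid.** The polynomials $F_i(x)=\prod_{j=0}^{e_i-1}(x_i-j)$ have common zero set $G$. Their Jacobian determinant $J$ has sign $(-1)^{T-\sigma(z)}$ at $z\in G$. Define
$$g(x)=(-1)^{T+\ell+1}\prod_{j=\ell+1}^{T-\ell-1}\Big(j+\tfrac12-\sigma(x)\Big),$$
which has degree $T-2\ell-1\ge0$. By the Euler–Jacobi formula,
$$u=\sum_{z\in G}\frac{g(z)}{J(z)}\,\delta_z$$
is a $2\ell$-relation. Counting negative factors shows that, at a point with $\sigma(z)=s$,
$$\operatorname{sign}\frac{g(z)}{J(z)}=\begin{cases}(-1)^{\ell+1-s}&\text{if } s\le\ell,\\ +1&\text{if }\ell+1\le s\le T-\ell,\\ (-1)^{\ell-(T-s)}&\text{if } s>T-\ell.\end{cases}$$
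Thus the negative set $X$ consists of the points with $s\in\{\ell,\ell-2,\dots\}$ and those with $T-s\in\{\ell-1,\ell-3,\dots\}$. The reflection $z_i\mapsto e_i-1-z_i$ of $G$ exchanges $s$ and $T-s$. Applying it to the second group of points shows that $|X|=|A|$.

**Step 2: interpolation on $X$.** Let $R=\operatorname{span}\{x^\alpha:\alpha\in A\}$, and suppose $f\in R$ vanishes on $X$. We have $u(f^2)=0$, and $u$ is strictly positive on $G\setminus X$, so $f$ vanishes on $G$. Its degree in each $x_i$ is less than $e_i$, and hence $f=0$. Since $\dim R=|X|$, every function on $X$ has a unique interpolant in $R$.

The same then holds for every tuple $Y$ near a fixed ordering of $X$. The interpolation operator $I_Y$ depends smoothly on $Y$.

**Step 3: moving $X$.** Set $F_i^Y=F_i-I_YF_i$. These polynomials vanish on $Y$ and equal $F_i$ when $Y=X$. They have degree $e_i$, because $R$ has degree at most $\ell\le e_i$ and its elements do not involve the monomial $x_i^{e_i}$. For $Y$ near $X$, their top-degree parts still vanish simultaneously only at the origin.

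By the implicit function theorem, each $z\in G$ has a unique nearby real common zero $z^Y$ of the $F_i^Y$. It is simple and depends continuously on $Y$. By uniqueness, $Y=(z^Y)_{z\in X}$. Bézout's theorem shows that there are no other common zeros, real or complex.

Let $J^Y$ be the Jacobian determinant of the $F_i^Y$. The Euler–Jacobi formula shows that the masses $(g/J^Y)(z^Y)$ at the points $z^Y$ form a $2\ell$-relation. All masses of $u$ were nonzero, so their signs persist and the negative set is exactly $Y$. This proves the lemma for even $n$.

**Step 4: odd $n$.** If $n=2\ell+1$, then $T\ge2\ell+2$, so $\lambda(x)=\ell+\frac32-\sigma(x)$ is a factor of $g$. The map $\pi(x)=x/\lambda(x)$ is an invertible projective transformation, since $\lambda(0)\ne0$. It is injective and open on $\{\lambda\ne0\}$, a neighborhood of $G$.

Give the point $\pi(z^Y)$ the mass $(\lambda^{2\ell}g/J^Y)(z^Y)$. The signs are as in Step 3. If $\deg f\le n$, then
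$$\lambda^{2\ell}g\cdot(f\circ\pi)=\frac g\lambda\cdot\lambda^n(f\circ\pi)$$
is a polynomial of degree at most $(T-2\ell-2)+n=T-1$. By the Euler–Jacobi formula we have an $n$-relation with negative set $\pi(Y)$. As $Y$ ranges over a small neighborhood of $X$, the tuples $\pi(Y)$ fill an open set and the supports stay bounded. ∎

We can now prove the theorems.

**Proof of Theorem 4.1.** Fix a probability measure $\nu$ in the span of the components. For each $\mu_i\ne\nu$, let $y_i$ be its image in the quotient by $\mathbb R\nu$. Distinct probability measures are not proportional, so $y_i\ne0$. For $|S|\ge2$,
$$\ell\dim\operatorname{span}\{y_i:i\in S\}\ge\ell\,(r(S)-1)\ge|S|.$$
The Rado–Horn theorem partitions the $y_i$ into independent families with index sets $S_1,\dots,S_\ell$.

Independence in the quotient implies $\nu\notin\operatorname{span}\{\mu_i:i\in S_t\}$. So there is a linear functional $h_t$ with $h_t(\nu)=1$ that vanishes on this span. Apply Lemma 5.2 with $f=h_1\cdots h_\ell$. ∎

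**Proof of Theorem 4.2.** Since $m\ge r$, (1) forces $\ell\ge2$. If $2\le|S|\le k$, then $r(S)=|S|$ and so $|S|\le\ell(r(S)-1)$. If $|S|>k$, then $r(S)\ge k$ and $r\le r(S)+m-|S|$. Therefore
$$|S|\le m-r+r(S)\le(k-1)(\ell-1)+r(S)-1\le\ell\,(r(S)-1).$$
Theorem 4.1 applies. ∎

**Proof of Theorem 4.3.** Inequality (1) always fails for $n\le3$, and it depends on $n$ only through $\ell$. By monotonicity in $n$ we may therefore assume $n=2\ell+1$ with $\ell\ge1$. Put $s=k-1$, $L=ns+1$ and
$$h(t)=\prod_{i=0}^{s-1}\Big(i+\tfrac12-t\Big).$$
For $0\le j\le L$, define
$$x_j=\frac{(j,j^2,\dots,j^s)}{h(j)}\in\mathbb R^s,\qquad u_j=(-1)^j\binom Lj h(j)^n.$$
Because $h(0)\ne0$, the polynomials $h,t,\dots,t^s$ are a basis of the polynomials of degree at most $s$. The Vandermonde determinant then shows that any $k$ of the vectors $(1,x_j)$ are linearly independent.

If $\deg f\le n$, then $h(t)^nf\big((t,\dots,t^s)/h(t)\big)$ is a polynomial of degree at most $ns<L$. Its $L$th finite difference vanishes, so $\sum_ju_j\delta_{x_j}$ is an $n$-relation.

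The sign of $h(j)$ is $(-1)^{\min(j,s)}$ and $n$ is odd. Hence $u_j<0$ exactly when $j-s$ is positive and odd. Since $L-s=2\ell s+1$, the negative set has $\ell s+1\ge k$ points.

Regard $\mathbb R^s$ as a subspace of $\mathbb R^{r-1}$. Enlarge the negative set to $m$ points, choosing each new point outside all proper affine subspaces spanned by earlier points. This preserves the affine independence of any $k$ points. As (1) fails, we add $m-\ell s-1\ge r-k$ points, so the final set affinely spans $\mathbb R^{r-1}$.

Choose an affine bijection from $\mathbb R^{r-1}$ to $\{p\in\mathbb R^r:\sum p_i=1\}$ that takes these points and all the $x_j$ into the probability simplex. Lemma 5.3 finishes the proof. ∎

**Proof of Theorem 4.4.** Put $D=d-1$ and $N=\binom{D+\ell}{\ell}$, and identify the affine hull of $\Delta$ with $\mathbb R^D$. Then $m^*=N-D$ if $n\ge D(\ell-1)$, and $m^*=N-D-1$ otherwise. By Lemma 5.1, the components of any competitor lie in $\Delta$.

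**Part (a), case $m\le N-D-1$.** Let $v(x)\in\mathbb R^N$ list the monomials of degree at most $\ell$. This map parametrizes a dense part of the Veronese variety, which has codimension $N-1-D$ in $\mathbb P^{N-1}$.

Outside a proper algebraic set of tuples, the vectors $v(\mu_i)$ are independent. By the trisecant lemma, we may also assume that their span contains $v(\nu)$ only when $\nu$ is one of the $\mu_i$. The excluded real tuples form a null set. For every $\nu$ we thus have $v(\nu)\notin\operatorname{span}\{v(\mu_i):\mu_i\ne\nu\}$. A separating linear functional gives the polynomial required by Lemma 5.2.

**Part (a), case $m=N-D$ and $n\ge D(\ell-1)$.** Let $A=\{\alpha\in\{0,\dots,\ell-1\}^D:\sigma(\alpha)\le\ell\}$, so that $|A|=m$, and let $R=\operatorname{span}\{x^\alpha:\alpha\in A\}$. Consider two conditions on an $m$-tuple $Y$.

1. Every function on $Y$ has a unique interpolant in $R$. In this case put $f_i=x_i^\ell-I_Y(x_i^\ell)$.
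2. The degree-$\ell$ parts of $f_1,\dots,f_D$ generate an ideal containing all forms of degree $D(\ell-1)+1$.

Both hold at $Y=A$. Indeed, the basis $\prod_i\binom{x_i}{\alpha_i}$ of $R$ has a unitriangular evaluation matrix on $A$. Moreover $f_i=\prod_{j=0}^{\ell-1}(x_i-j)$ there, and each monomial of degree $D(\ell-1)+1$ is divisible by some $x_i^\ell$. Both conditions assert that a matrix with entries rational in $Y$ has full rank. They therefore hold almost surely for $Y=(\mu_1,\dots,\mu_m)$.

Now let $V_n(\mathcal Q)=V_n(\mathcal P)$. Since $\mathcal Q(f_i^2)=\mathcal P(f_i^2)=0$, both measures are supported on the common zeros of the $f_i$. By condition 2 and induction on the degree, every polynomial is congruent modulo $(f_1,\dots,f_D)$ to one of degree at most $D(\ell-1)\le n$. So $\mathcal P$ and $\mathcal Q$ agree on all polynomials. Their supports are finite, and hence $\mathcal P=\mathcal Q$.

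**Part (b).** Apply Lemma 5.4 as follows.

- If $n<D(\ell-1)$, take $e_D=\ell$. Then $T=D(\ell-1)>n$ and $|A|=N-D$.
- Otherwise take $e_D=n+2$. Then $T>n$ and $|A|=N-D+1$.

In both cases $|A|=m^*+1$. The resulting open set contains a product of balls $U_1\times\dots\times U_{m^*+1}$.

Let $K$ be the set where the density of the components is positive. The boundary of $\Delta$ is null, so $K$ has a Lebesgue density point $c$ in the interior of $\Delta$. For small $\varepsilon>0$ we have $c+\varepsilon B\subset\Delta$. Each $c+\varepsilon U_i$ occupies a fixed fraction of a ball about $c$ with radius proportional to $\varepsilon$, so for small $\varepsilon$ it meets $K$ in positive measure.

Thus, with positive probability, $\mu_i\in c+\varepsilon U_i$ for all $i\le m^*+1$. On this event Lemma 5.3 applies with $\iota(x)=c+\varepsilon x$, whatever the weights and the remaining components are. ∎

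The proof of Theorem 4.5 uses different tools and is given in Appendix A.

## Appendix A. Proofs

**Proof of Lemma 5.1.** The functionals $\gamma\mapsto\gamma(C)$, $C\in\mathcal F$, separate the points of $E'$ and so span its dual. The products $f(\gamma)=\prod_{t=1}^n\gamma(C_t)$ therefore span the forms of degree $n$. For such a product,
$$\mathcal P(f)=V_n(\mathcal P)(C_1\times\dots\times C_n).$$
On probability measures, any polynomial of degree at most $n$ agrees with a form of degree $n$, obtained by inserting powers of $\gamma(\Omega)$. Since rectangles determine a probability measure on $\Omega^n$, the equivalence follows.

If $n\ge2$ and a linear functional $h$ vanishes on the components of $\mathcal P$, then $\mathcal Q(h^2)=0$. So $h$ also vanishes on the components of $\mathcal Q$. ∎

**Proof of Theorem 4.5.** Let $M=\binom{d+n-1}{n}$, and identify the real symmetric tensors of order $n$ on $\mathbb R^d$ with $\mathbb R^M$. Define
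$$\phi:(\mathbb R^d)^m\to\mathbb R^M,\qquad \phi(w)=\sum_{i=1}^m w_i^{\otimes n}.$$
Then $V_n(\mathcal P)=\phi(w)$ for $w_i=a_i^{1/n}\mu_i$.

Chiantini et al. (2017, Theorem 1.1) prove the following for $n\ge3$ and $md<M$. A general complex symmetric tensor of rank $m$ has a unique decomposition of minimal length, unless $(n,d,m)$ is $(6,3,9)$, $(4,4,8)$ or $(3,6,9)$. The exceptional real tuples $w$ form a null set that is invariant under scaling. This proves sufficiency.

Now let $md\ge M$. We will find a tuple $w^0$ of nonzero, pairwise nonparallel vectors with this property:

> (†) Every sufficiently small ball $B$ about $w^0$ contains a nonempty open set of points, each of which has the same image under $\phi$ as another point of $B$.

This suffices, for the following reason. Since $n$ is even, we may change the signs of the $w_i^0$ so that one linear functional is positive on all of them. An invertible linear map of $\mathbb R^d$ then takes them into the open positive orthant, and these operations preserve (†).

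Near $w^0$, the measure $\sum_i\|w_i\|_1^n\,\delta_{w_i/\|w_i\|_1}$ determines $w$, and its total mass is the sum of the entries of $\phi(w)$. After normalizing, (†) gives an open set of mixtures that are not $n$-identifiable.

**Case 1: the derivative of $\phi$ has rank less than $md$ everywhere.** This includes $md>M$. Choose a point $w^0$ of maximal rank whose vectors are nonzero and pairwise nonparallel. The constant rank theorem gives (†).

**Case 2: $md=M$ and the Jacobian determinant $J$ of $\phi$ is not identically zero.** Here $m\ge2$. The image $C$ of $\phi$ is semialgebraic and has nonempty interior. As $n$ is even, some linear functional takes $\phi(w)$ to $\sum_i\|w_i\|_2^n$. Hence $\phi$ is proper, $C$ is closed, and $C$ lies in a half-space. The boundary $\partial C$ therefore separates $\mathbb R^M$ and has dimension $M-1$.

By the inverse function theorem, $\phi^{-1}(\partial C)$ lies in $\{J=0\}$, which has dimension at most $M-1$. If every fiber over $\partial C\setminus\{0\}$ were infinite, semialgebraic triviality (Bochnak et al., 1998, Section 9.3) would give this preimage dimension at least $M$. So some nonzero $\tau\in\partial C$ has a finite fiber. Take $w^0$ in that fiber. Its vectors are nonzero and pairwise nonparallel. Otherwise two of them, not both zero, would lie on a common line and could exchange mass continuously within the fiber.

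For every small closed ball $B$ about $w^0$ we have $\tau\notin\phi(\partial B)$. The Brouwer degree of $\phi|_B$ is then constant on an open ball $O$ about $\tau$. It is zero, because $O$ contains points outside $C$. Consequently every regular value of $\phi|_B$ in $O\cap\phi(B)$ has at least two preimages in $B$.

The critical values of $\phi|_B$ form a compact null set, and $\phi$ is a local diffeomorphism at a dense set of points. So the interior points of $B$ that map to regular values in $O$ form a nonempty open set. This proves (†). ∎
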